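\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[THM]{Definition}
\newtheorem{EX}[THM]{Example}

\newcommand{\Fraisse}{Fra\"\i ss\'e}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\0}{\varnothing}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rel}[1]{\calS\langle #1\rangle}

\title{Big Ramsey degrees and finite monomorphic\\
decompositions without \Fraisse's Conjecture}
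\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma\v sulovi\'c and Tolji\'c state that a countable structure admitting a finite monomorphic decomposition has finite big Ramsey degrees if and only if each block of its minimal monomorphic decomposition does. Their argument uses \Fraisse's Conjecture and a product Ramsey theorem for chains, obtained from a categorical analysis of labeled trees. We give a short proof that needs neither the conjecture nor that analysis. The statement requires one correction: each block has to carry the relations defined on it by parameters from the other blocks. Without them the ``if'' direction is false, as we show by an example. We prove the corrected characterization for arbitrary languages, and the product theorem and the characterization of monomorphic structures exactly as stated. We also prove the uncorrected statement for binary languages, and whenever no infinite block induces a constant structure.

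\bigskip
\noindent\textbf{Key Words and Phrases:} big Ramsey degrees, scattered chains, monomorphic decomposition, product Ramsey theorem

\bigskip
\noindent\textbf{AMS Subj. Classification (2020):} 06A05, 05C55
\end{abstract}

\section{Introduction}

Ramsey's theorem says that every finite chain has big Ramsey degree~1 in~$\omega$. In $\QQ$ the degrees are still finite: this is due to Laver, and the exact values were found by Devlin~\cite{devlin}. Ma\v sulovi\'c and \v Sobot~\cite{MS} showed that, among countable ordinals, finiteness holds precisely below $\omega^\omega$. By the work of Ma\v sulovi\'c~\cite{M} and of Dasilva Barbosa, Ma\v sulovi\'c and Nenadov~\cite{DMN}, the only countable chains without finite big Ramsey degrees are the scattered chains of infinite Hausdorff rank.

Ma\v sulovi\'c and Tolji\'c~\cite{MT} carried this study over to \Fraisse's monomorphic structures~\cite{fraisse}, and then to the structures admitting a finite monomorphic decomposition of Pouzet and Thi\'ery~\cite{PT}. Their main result \cite[Theorems 4.4 and 4.8]{MT} reads as follows, where $\calS$ is a countable structure whose minimal monomorphic decomposition is $\{B_1,\dots,B_q\}$:
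\begin{quote}
$(*)$\quad $\calS$ has finite big Ramsey degrees if and only if each of the induced substructures $\calS[B_1],\dots,\calS[B_q]$ does.
\end{quote}
The proof relies on Laver's solution of \Fraisse's Conjecture~\cite{laver}, on the classification of chains just mentioned, and on a product Ramsey theorem for chains which occupies the longest section of~\cite{MT}.

Our purpose is to give a short proof. However, \emph{the ``if'' direction of $(*)$ is false as stated}. A block may induce a structure with no relations at all and yet be ordered as $\omega^\omega$ by a relation that involves a point outside it (Example~\ref{ex}). The remedy is to replace $\calS[B_i]$ by its expansion $\rel{B_i}$ by the relations with parameters outside $B_i$. With this change the characterization holds in full generality (Theorem~\ref{thm.main}). The ``only if'' direction of $(*)$ holds unchanged.

The proof has three steps. In Section~\ref{sec.osc} we color the pairs of a scattered chain so that every subchain of infinite rank receives infinitely many colors. This is a form of Galvin's square bracket relation, which underlies the negative results of \cite{MS,M}. We claim no novelty for it, and include a proof by Todor\v cevi\'c's method of oscillations \cite{todorcevic,FV}.

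In Section~\ref{sec.fmd} we prove the characterization. As in \cite[Theorem~3.4]{MT}, we choose minimal chains and pull them back along self-embeddings. The new point is that it suffices to minimize an invariant with three values, so \Fraisse's Conjecture is not needed.

In Section~\ref{sec.prod} we show that every chain with finite big Ramsey degrees admits a single map from some $\QQ^d$ along which colorings can be pulled back. The product theorem is then immediate. These maps replace the categories, labeled trees and types of \cite[Section~5]{MT}. We keep two ideas from earlier work: indexing infinite sums by rationals through a bijection $\QQ\to\omega$ comes from~\cite{MT}, and the observation that each finite rank contributes only finitely many building blocks comes from~\cite{DMN}.

The main theorem thus depends only on Hausdorff's description of scattered chains, the finiteness of big Ramsey degrees in $\QQ$, and the basic structure theory of monomorphic decompositions, all of which are also used in~\cite{MT}. The classification of chains is reproved along the way. Section~\ref{sec.plain}, which is not needed for the main theorem, shows that $(*)$ can fail only for the reason seen in Example~\ref{ex}.

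\section{Preliminaries}\label{sec.prelim}

\paragraph{Relational structures.}
Languages are relational and of arbitrary size. Structures are nonempty, except that we allow the empty chain, and ``countable'' includes ``finite''. The underlying set of $\calS$ is $S$, and $\calS[B]$ is the substructure induced by $B\subseteq S$. A \emph{local isomorphism} of $\calS$ is a partial injection from $S$ to $S$ which preserves all the relations and their complements.

Let $\rel B$ be the structure on $B$ whose relations are obtained from those of $\calS$ by substituting elements of $S\setminus B$ for some of the arguments (possibly none, but not all). It is an expansion of $\calS[B]$. For a partial injection $g$ from $B$ to $B$,
\begin{equation}\label{eq.rel}
\begin{gathered}
g\text{ is a local isomorphism of }\rel B\text{ if and only if}\\
g\cup\id_{S\setminus B}\text{ is a local isomorphism of }\calS.
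\end{gathered}
\end{equation}

\paragraph{Big Ramsey degrees.}
Write $\Emb(\calA,\calS)$ for the set of embeddings of $\calA$ into $\calS$. For finite $\calA$, the \emph{big Ramsey degree} $T(\calA,\calS)$ is the least $t$ such that every finite coloring of $\Emb(\calA,\calS)$ takes at most $t$ values on $w\circ\Emb(\calA,\calS)$ for some $w\in\Emb(\calS,\calS)$. It is $\infty$ if there is no such~$t$. The structure $\calS$ \emph{has finite big Ramsey degrees} if $T(\calA,\calS)<\infty$ for all its finite substructures $\calA$. This is trivially so when $\calS$ is finite.

\begin{THM}[Laver, Devlin \cite{devlin}]\label{thm.Q}
For every $m\ge1$ there is an integer $T(m,\QQ)$ such that every finite coloring of the $m$-element subsets of $\QQ$ takes at most $T(m,\QQ)$ values on the $m$-element subsets of some copy $Y\subseteq\QQ$ of~$\QQ$.
\end{THM}

\paragraph{Chains.}
A \emph{chain} is a linearly ordered set. An \emph{$I$-sum} is an ordered sum $\sum_{i\in I}C_i$ indexed by the chain~$I$, and $C\cdot I=\sum_{i\in I}C$. The reverse of $\omega$ is $\omega^*$. Two chains are \emph{bi-embeddable} if each embeds into the other. A chain is \emph{scattered} if it does not embed $\QQ$, so every countable non-scattered chain is bi-embeddable with~$\QQ$.

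\begin{THM}[Hausdorff \cite{hausdorff}]\label{thm.H}
Up to isomorphism, the countable scattered chains form the least class which contains the chains with at most one element and is closed under $\ZZ$-sums.
\end{THM}

Such a chain has \emph{finite (Hausdorff) rank} if it is obtained in finitely many rounds of $\ZZ$-sums, and \emph{infinite rank} otherwise. Let $\FF_{-1}=\{\0\}$, let $\FF_0$ be the class of finite chains, and for $n\ge0$ let $\FF_{n+1}$ be the class of finite sums of $\ZZ$-sums of members of $\FF_n$. These classes increase with $n$ and are closed under subchains, reversal and finite sums. Since a finite sum is itself a $\ZZ$-sum, their union is the class of chains of finite rank. Define the \emph{weight} of a countable chain by
$$
\wt(C)=\begin{cases}
0,& C\text{ is scattered of finite rank},\\
1,& C\text{ is scattered of infinite rank},\\
2,& C\text{ is non-scattered}.
\end{cases}
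$$
Passing to a subchain does not increase the weight. We call $C$ \emph{tame} if $\wt(C)\ne1$.

\paragraph{Monomorphic decompositions.}
A partition of $S$ is a \emph{monomorphic decomposition} of $\calS$ if any two finite sets that meet each block in equally many points induce isomorphic substructures. If $\{S\}$ is such a partition, $\calS$ is \emph{monomorphic}. Every structure has a \emph{minimal} monomorphic decomposition, which all the others refine \cite[Proposition~1.6]{PT}.

\begin{DEF}
Let $C_1,\dots,C_r$ be pairwise disjoint, possibly empty chains whose union is $S$. A partial map $g$ from $S$ to $S$ is \emph{piecewise increasing} if, for every $j$, it maps $C_j\cap\dom(g)$ into $C_j$ and is strictly increasing on this set. We call $(C_1,\dots,C_r)$ a \emph{chaining} of $\calS$ if every piecewise increasing map is a local isomorphism of $\calS$. The chaining is \emph{tame} if all the $C_j$ are tame. When $r=1$ we say that $C_1$ \emph{chains}~$\calS$.
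\end{DEF}

The nonempty members of a chaining clearly form a monomorphic decomposition. The converse is known.

\begin{THM}\label{thm.PT}
$(a)$ {\rm\cite[Theorem~1.8]{PT}} Every structure admitting a finite monomorphic decomposition has a chaining.

$(b)$ {\rm\cite{fraisse,pouzet}} Every infinite monomorphic structure is chained by a single chain.
\end{THM}

\section{Scattered chains of infinite rank}\label{sec.osc}

\begin{LEM}\label{lem.osc}
For every countable scattered chain $C$ there is a map $\gamma$ from the two-element subsets of $C$ to $\omega$ which takes all the values $2,4,6,\dots$ on every subchain $X\subseteq C$ of infinite rank.
\end{LEM}
\begin{proof}
By Theorem~\ref{thm.H} we may assume that $C$ is a lexicographically ordered set of finite sequences of integers, none extending another, and that the tree $U$ of their initial segments has no infinite branch. Indeed, a single point is represented by the empty sequence, and $\sum_{i\in\ZZ}C_i$ by prefixing $i$ to the sequences representing~$C_i$.

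Label the nodes of $U$ injectively by elements of $\omega$, and let $L(x)$ be the set of labels of the initial segments of $x$, including $x$ itself. For distinct $x,y\in C$ list the symmetric difference of $L(x)$ and $L(y)$ in increasing order, and cut the list into maximal runs of entries coming from the same set. Let $\gamma(\{x,y\})$ be the number of runs.

Let $X\subseteq C$ have infinite rank, and let $X_s$ be the set of elements of $X$ which extend $s$ (every sequence extends itself). For $n\ge0$ call a node $s$ \emph{$n$-critical} if it is maximal in $U$ subject to $X_s\notin\FF_{n-1}$. As $U$ has no infinite branch, every $s$ with $X_s\notin\FF_{n-1}$ has an $n$-critical extension. In particular, $n$-critical nodes exist for all $n$. The $0$-critical nodes are the elements of~$X$.

\medskip
\noindent\emph{Claim.} If $s$ is $(n+1)$-critical and $N\in\omega$, then $s$ has a proper $n$-critical extension $s'$ such that all the labels in $L(s')\setminus L(s)$ exceed~$N$.

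\smallskip
\noindent\emph{Proof.} The chain $X_s$ is infinite, so $X_s=\sum_{i\in\ZZ}X_{si}$, where $si$ is $s$ followed by~$i$. By maximality every summand is in $\FF_n$. If all but finitely many were in $\FF_{n-1}$, then $X_s$ would be a finite sum of members of $\FF_n$, and hence in $\FF_n$. So $X_{si}\notin\FF_{n-1}$ for infinitely many $i$. Only finitely many nodes have a label $\le N$, so for one of these $i$ no extension of $si$ has such a label. Let $s'$ be an $n$-critical extension of this $si$. This proves the Claim.

\medskip
Given $n\ge1$, let $x_0=y_0$ be an $n$-critical node. Use the Claim to choose $x_1,y_1,x_2,y_2,\dots,x_n,y_n$, in this order, so that $x_j$ and $y_j$ are $(n-j)$-critical proper extensions of $x_{j-1}$ and $y_{j-1}$, respectively, and the labels added at each step exceed all the labels met before. Then $x_n,y_n\in X$, and each of the $2n$ steps contributes exactly one run. Thus $\gamma(\{x_n,y_n\})=2n$.
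\end{proof}

The finite colorings $\min(\gamma,2t)$, $t\ge1$, now show that a countable chain which is not tame does not have finite big Ramsey degrees.

\section{Structures admitting a finite monomorphic decomposition}\label{sec.fmd}

The following lemma takes over the role of \Fraisse's Conjecture.

\begin{LEM}\label{lem.min}
Let $\calS$ be a countable structure which has a chaining with $r$ members. If $T(\calA,\calS)<\infty$ for every two-element substructure $\calA$, then $\calS$ has a tame chaining with $r$ members.
\end{LEM}
\begin{proof}
Choose a chaining $(C_1,\dots,C_r)$ for which $\wt(C_1)+\dots+\wt(C_r)$ is least. Given $w\in\Emb(\calS,\calS)$, order each $w^{-1}(C_j)$ so that $w$ is increasing on it. These $r$ chains again form a chaining: if $g$ is piecewise increasing for them, then $wgw^{-1}$ is piecewise increasing for $(C_1,\dots,C_r)$, so $wgw^{-1}$, and with it $g$, is a local isomorphism. Since $w^{-1}(C_j)$ is isomorphic to the subchain $C_j\cap w(S)$ of $C_j$, minimality gives
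\begin{equation}\label{eq.wt}
\wt(C_j\cap w(S))=\wt(C_j)\quad\text{for all $j$ and all }w\in\Emb(\calS,\calS).
\end{equation}

Suppose that $\wt(C_j)=1$ for some $j$, and take $\gamma$ from Lemma~\ref{lem.osc} for $C_j$. All two-element subsets of $C_j$ induce copies of the same structure $\calA$. For $t\ge1$ color $f\in\Emb(\calA,\calS)$ by $\min(\gamma(\im f),2t)$ if $\im f\subseteq C_j$, and by $0$ otherwise. For every $w$ the chain $C_j\cap w(S)$ has infinite rank by~\eqref{eq.wt}, and each of its two-element subsets is the image of a member of $w\circ\Emb(\calA,\calS)$. So the colors $2,4,\dots,2t$ all occur on $w\circ\Emb(\calA,\calS)$. As $t$ was arbitrary, $T(\calA,\calS)=\infty$, a contradiction.
\end{proof}

Conversely, a countable structure with a tame chaining has finite big Ramsey degrees. This is Corollary~\ref{cor.prod}$(a)$ below, whose proof uses only Section~\ref{sec.prelim}.

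\begin{THM}\label{thm.main}
Let $\calS$ be a countable structure admitting a finite monomorphic decomposition, and let $\{B_1,\dots,B_q\}$ be the minimal one. The following are equivalent:

$(a)$ $\calS$ has finite big Ramsey degrees;

$(b)$ $T(\calA,\calS)<\infty$ for every two-element substructure $\calA$;

$(c)$ $\calS$ has a tame chaining;

$(d)$ every $\rel{B_i}$ has finite big Ramsey degrees.

\noindent
If they hold, then every $\calS[B_i]$ has finite big Ramsey degrees.
\end{THM}
\begin{proof}
The implication $(a)\Rightarrow(b)$ is trivial, $(b)\Rightarrow(c)$ follows from Theorem~\ref{thm.PT}$(a)$ and Lemma~\ref{lem.min}, and $(c)\Rightarrow(a)$ is Corollary~\ref{cor.prod}$(a)$.

Any chaining of $\calS$ refines $\{B_1,\dots,B_q\}$. By~\eqref{eq.rel}, those of its members that lie in $B_i$ form a chaining of $\rel{B_i}$, and hence of $\calS[B_i]$. So Corollary~\ref{cor.prod}$(a)$ shows that $(c)$ implies both $(d)$ and the final assertion.

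Assume $(d)$. We have just seen that each $\rel{B_i}$ has a chaining, so it has a tame one by Lemma~\ref{lem.min}. Put these $q$ tame chainings together, and let $g$ be piecewise increasing for the resulting family of chains. The restriction $g_i$ of $g$ to $B_i$ is a local isomorphism of $\rel{B_i}$, so $g_i\cup\id_{S\setminus B_i}$ is a local isomorphism of $\calS$ by~\eqref{eq.rel}. The composition of these $q$ maps is $g$. Hence the family is a chaining of $\calS$, and $(c)$ holds.
\end{proof}

The case $r=1$ of Lemma~\ref{lem.min}, with Theorem~\ref{thm.PT}$(b)$ and Corollary~\ref{cor.prod}$(a)$, gives the characterization of monomorphic structures \cite[Corollary~3.5]{MT}.

\begin{COR}\label{cor.mono}
A countably infinite monomorphic structure has finite big Ramsey degrees if and only if it is chained by a tame chain, that is, by a chain with finite big Ramsey degrees.
\end{COR}

The parameters in Theorem~\ref{thm.main}$(d)$ cannot be dropped.

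\begin{EX}\label{ex}
Let $S$ be the disjoint union of the ordinal $B_1=\omega^\omega$ and a countably infinite set $B_2$. Let $\calS=(S,R)$, where
$$
R=\{(x,y,z): x,y\in B_1,\ x<y,\ z\in B_2\}.
$$
With any order on $B_2$, the pair $(B_1,B_2)$ is a chaining, so $\{B_1,B_2\}$ is a monomorphic decomposition. It is the minimal one because $\calS$ is not monomorphic: $R$ is empty on some three-element sets and nonempty on others. The relation $R$ is empty on $B_1$ and on $B_2$, so $\calS[B_1]$ and $\calS[B_2]$ have finite big Ramsey degrees by Ramsey's theorem.

On the other hand, every $w\in\Emb(\calS,\calS)$ preserves $R$ and therefore maps $B_1$ increasingly into itself. The chain $\omega^\omega$ has infinite rank, since the ordinals in $\FF_n$ are smaller than $\omega^{n+1}$. Take $\gamma$ from Lemma~\ref{lem.osc} for $B_1$, and color the pairs in $B_1$ by $\min(\gamma,2t)$ and all other pairs by~$0$. Every copy of $\calS$ in $\calS$ receives at least $t$ colors. Thus the two-element substructure of $\calS$ has infinite big Ramsey degree, and $(*)$ fails.
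\end{EX}

The gap in \cite{MT} is in the paragraph preceding Theorem~4.8. It is assumed there that orders which chain the infinite blocks separately always combine into a chaining of $\calS$. In Example~\ref{ex} every order on $B_1$ chains $\calS[B_1]$, but only the given order and its reverse chain $\rel{B_1}$.

\section{A product Ramsey theorem for chains}\label{sec.prod}

\begin{DEF}
A \emph{coding} of a structure $\calS$ is a map $p:\QQ^d\to S$, $d\ge1$, such that $p(Y^d)$ contains a copy of $\calS$ for every copy $Y\subseteq\QQ$ of $\QQ$. A structure which has a coding is \emph{codable}.
\end{DEF}

A coding need not be injective or surjective. By adding dummy variables we may assume that finitely many given codings have the same~$d$.

\begin{LEM}\label{lem.union}
A structure which has a chaining by codable chains is codable. In particular, a finite sum of codable chains is codable.
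\end{LEM}
\begin{proof}
Let $(C_1,\dots,C_r)$ be a chaining of $\calS$ and let $p_j:\QQ^d\to C_j$ be codings. For $u\in\QQ^d$ and $v\in\QQ^r$ put $p(u,v)=p_j(u)$, where $j$ is the number of distinct entries of $v$. If $Y$ is a copy of $\QQ$, then $p(Y^{d+r})=\bigcup_j p_j(Y^d)$, and there are embeddings $w_j:C_j\to p_j(Y^d)$. Their union is piecewise increasing, so it embeds $\calS$ into $p(Y^{d+r})$.
\end{proof}

\begin{LEM}\label{lem.tame}
Every nonempty tame chain is codable.
\end{LEM}
\begin{proof}
A constant map codes the one-element chain, and the identity codes~$\QQ$. Let $p:\QQ^d\to C$ be a coding. If $D$ is bi-embeddable with $C$ and $f:C\to D$ is an embedding, then $f\circ p$ codes $D$. This settles the non-scattered chains. Moreover, if $b:\QQ\to\omega$ is a bijection, then
$$
(u,v)\mapsto(b(v),p(u))\in\omega\times C\qquad(u\in\QQ^d,\ v\in\QQ)
$$
codes both $C\cdot\omega$ and $C\cdot\omega^*$, because it maps $Y^{d+1}$ onto $b(Y)\times p(Y^d)$ and $b(Y)$ is infinite.

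By Lemma~\ref{lem.union} it now suffices to find, for each $n\ge0$, a finite set $\PP_n$ of codable chains such that every member of $\FF_n$ is bi-embeddable with a finite sum of members of $\PP_n$. Let $\PP_0$ consist of the one-element chain. Obtain $\PP_{n+1}$ from $\PP_n$ by adding
$$
(D_1+\dots+D_k)\cdot\omega\quad\text{and}\quad(D_1+\dots+D_k)\cdot\omega^*
$$
for every nonempty list $D_1,\dots,D_k$ of distinct members of $\PP_n$. This is again a finite set of codable chains.

By induction, a $\ZZ$-sum of members of $\FF_n$ is bi-embeddable with a sum of members of $\PP_n$ indexed by a subset of $\ZZ$. So it is enough to treat $\omega$-sums and, symmetrically, $\omega^*$-sums of members of $\PP_n$. Given such an $\omega$-sum, let $D_1,\dots,D_k$ be the members of $\PP_n$ that occur in it infinitely often. After finitely many summands only these occur. The remaining tail is bi-embeddable with $(D_1+\dots+D_k)\cdot\omega\in\PP_{n+1}$, since each of the two sequences of summands is a subsequence of the other.
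\end{proof}

\begin{THM}\label{thm.prod}
Let $\calS_1,\dots,\calS_r$ be codable structures and let $\calA_j$ be a finite structure in the language of $\calS_j$, $1\le j\le r$. There is an integer $N$ such that for every finite coloring $\chi$ of $\prod_j\Emb(\calA_j,\calS_j)$ there are $w_j\in\Emb(\calS_j,\calS_j)$ with
$$\textstyle
\big|\chi\big(\prod_j w_j\circ\Emb(\calA_j,\calS_j)\big)\big|\le N.
$$
\end{THM}
\begin{proof}
Let $p_j:\QQ^d\to S_j$ be codings, and put $n_j=|A_j|$ and $m=d(n_1+\dots+n_r)$. We show that $N=m^m\,T(m,\QQ)$ works. Regard embeddings as tuples and extend $\chi$ to a finite coloring of $\prod_j S_j^{n_j}$. Applying $p_j$ in each coordinate of $S_j^{n_j}$ gives a map $\QQ^m\to\prod_j S_j^{n_j}$. Let $\chi'$ be the coloring of $\QQ^m$ obtained by composing this map with~$\chi$.

Color each $m$-element set $a\subseteq\QQ$ by the set $\chi'(a^m)$, which has at most $m^m$ elements. By Theorem~\ref{thm.Q}, at most $T(m,\QQ)$ such sets occur on some copy $Y$ of $\QQ$. Every tuple in $Y^m$ lies in $a^m$ for some $m$-element $a\subseteq Y$, so $|\chi'(Y^m)|\le N$. In other words, $\chi$ takes at most $N$ values on $\prod_j p_j(Y^d)^{n_j}$. Let $w_j$ be an embedding of $\calS_j$ into $p_j(Y^d)$.
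\end{proof}

\begin{COR}\label{cor.prod}
$(a)$ A countable structure with a tame chaining has finite big Ramsey degrees.

$(b)$ {\rm\cite{DMN}} A countable chain has finite big Ramsey degrees if and only if it is tame.

$(c)$ {\rm\cite[Theorem~5.18]{MT}} The conclusion of Theorem~\ref{thm.prod} holds whenever $\calS_1,\dots,\calS_r$ are nonempty countable chains with finite big Ramsey degrees.
\end{COR}
\begin{proof}
For $(a)$, discard the empty members of the chaining and apply Lemmas~\ref{lem.tame} and~\ref{lem.union}, and then Theorem~\ref{thm.prod} with $r=1$. Part $(b)$ follows from $(a)$ and Lemma~\ref{lem.osc}. Part $(c)$ follows from $(b)$ and Lemma~\ref{lem.tame}.
\end{proof}

\section{Blocks without parameters}\label{sec.plain}

A structure is \emph{constant} if every linear order on its underlying set chains it. The counterexample to $(*)$ has a ternary relation and an infinite block which induces a constant structure. We show that a relation of arity at least three and such a block are both necessary. Two further results from the literature are used.

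\begin{THM}[{\cite[Theorem~2.25]{PT}; see also \cite[Proposition~4.8(f)]{LPSW}}]\label{thm.block}
If $B$ is an infinite block of the minimal monomorphic decomposition of $\calS$, then $\rel B$ is chained by a single chain.
\end{THM}

\begin{THM}[{\cite[Theorem~9]{GPW}, after Frasnay; see \cite[Theorem~1.4]{kurilic}}]\label{thm.GPW}
Suppose that $C$ and $D$ both chain an infinite structure which is not constant. Then, after reversing $D$ if necessary, either $C=I+J$ and $D=J+I$, or $D$ is obtained from $C$ by reordering a finite initial segment and a finite final segment.
\end{THM}

Weight is invariant under reversal, and the weight of a finite sum is the largest weight of a summand. Hence, for countable structures, $\wt(C)=\wt(D)$ in Theorem~\ref{thm.GPW}.

\begin{COR}
Let $\calS$ be as in Theorem~\ref{thm.main}. Statement $(*)$ holds if all the relations of $\calS$ have arity at most two, and also if no infinite block $B_i$ induces a constant structure.
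\end{COR}
\begin{proof}
The ``only if'' direction is part of Theorem~\ref{thm.main}. For the converse, let $B$ be an infinite block such that $\calS[B]$ has finite big Ramsey degrees. By Theorem~\ref{thm.main} and Corollary~\ref{cor.prod}$(a)$ it suffices to show that a tame chain chains $\rel B$. Theorem~\ref{thm.block} gives a chain $C$ which chains $\rel B$, and Corollary~\ref{cor.mono} gives a tame chain $D$ which chains $\calS[B]$.

If the arities are at most two, the additional relations of $\rel B$ are unary. Each of them equals $\0$ or $B$, because $C$ chains $\rel B$. So $D$ chains $\rel B$ as well. If $\calS[B]$ is not constant, then $\wt(C)=\wt(D)$ because both chains chain $\calS[B]$, so $C$ is tame.
\end{proof}

The second case covers all structures with a linear order among their relations. The application to ordered structures in the addendum to~\cite{MT} is therefore unaffected by Example~\ref{ex}.

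\end{document}
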